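\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\bA{\mathbb A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\W{\mathcal W}
\def\M{\mathfrak M}
\def\X{\mathfrak X}
\def\I{\mathfrak i}
\def\Si{\Sigma}
\def\La{\Lambda}
\def\De{\Delta}
\def\de{\delta}
\def\ep{\epsilon}
\def\om{\omega}
\def\ze{\zeta}
\def\bpar{\bar\partial}
\def\lra{\longrightarrow}
\def\ov#1{\overline{#1}}
\def\un#1{\underline{#1}}
\def\lr#1{\langle#1\rangle}
\def\ev{\textnormal{ev}}
\def\es{\textnormal{es}}
\def\GW{\textnormal{GW}}

\begin{document}

\title{Genus-One Compactness without Gluing}
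\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Zinger's reduced genus-one Gromov-Witten invariants rest on a compactness theorem for
the main component of the space of perturbed genus-one $J$-holomorphic maps.
We give a short proof of this theorem in its original generality.
The gluing and obstruction analysis of the known proof is replaced by one scale-invariant
inequality, which holds with the same constant on the plane, on all flat cylinders,
and on all flat tori.
The same inequality shortens the derivation of Zinger's formula comparing the standard
and reduced invariants in real dimensions four and six.
\end{abstract}

{\setlength{\parskip}{0pt}\tableofcontents}

\section{Introduction}

\subsection{Background and Motivation}

A sequence of $J$-holomorphic tori in a compact symplectic manifold $(X,\om)$ can converge
to a stable map that contracts a subcurve of genus one.
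Such limits are special: the derivatives of the adjacent non-contracted spheres,
at the nodes where they meet this subcurve, are linearly dependent.
Zinger~\cite{Z2} used this condition to single out a main component of the moduli space of
genus-one stable maps.
The main theorem of~\cite{Z3}, restated as Theorem~\ref{comp_thm} below, says that
this component is compact, even if $J$ varies and the Cauchy-Riemann equation is perturbed
away from the contracted subcurves.
It follows that the main component has a virtual fundamental class,
which defines the reduced genus-one GW-invariants.

The proof in~\cite{Z3} writes the maps of a convergent sequence as corrections of
preglued maps and estimates the obstruction to gluing.
It uses the weighted norms, uniform estimates, and surjectivity argument of~\cite{Z1},
a similarity principle on degenerating domains, and the power series expansions and
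two-stage gluing of~\cite{Z2}.
Three kinds of sequences are treated in three propositions.

The proof given here uses none of these tools.
It starts from the integrable case, where the linear relation comes from applying
the residue theorem to $u\,dz$, with $dz$ the holomorphic differential on the torus.
The identity behind this is $\int(f_x\!+\!\I f_y)\!=\!0$ for every map $f$ from
a flat torus to~$\C^n$.
We show that if $J$ is close to the standard complex structure~$\I$, then
\begin{equation}\label{intro_e}
\bigg|\int\big(f_x+J(f)f_y\big)\bigg|\le C\,\big\|f_x+J(f)f_y\big\|_{L^{4/3}}^2,
\end{equation}
with $C$ independent of the torus, provided $y$ runs along a shortest closed geodesic.
We take $f$ to be a map from the sequence, cut off at distance~$\de$ from the nodes on
the non-contracted spheres.
The left side of~\eqref{intro_e} is then approximately the norm of a linear combination of
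the derivatives at the nodes.
The right side is at most a constant times~$\de$ times the size of the coefficients.
This gives the linear dependence.
The cylinder and the plane take care of sequences with nodal domains in the same way.
The only estimates we quote are the Calder\'on-Zygmund inequality on~$\C$ and
the Sobolev-Poincar\'e inequality on a square.

Conditions of this type first appeared, for a fixed elliptic curve, in the work of
Pandharipande~\cite{P1} and Ionel~\cite{I}.
For algebraic targets, the genus-one condition is due to Vakil \cite[Lemma~5.9]{V},
and a residue obstruction in every genus to Rezaee and Swaminathan~\cite{RS}.
For non-integrable~$J$, Niu~\cite{N} extends Zinger's gluing analysis to genus two.
Doan and Walpuski~\cite{DW} treat contracted subcurves of any genus through a Kuranishi model.
Ekholm and Shende~\cite{ES} do so through neck asymptotics and the Riemann-Hurwitz formula,
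and they allow perturbations.
The main theorems of these last two papers constrain the derivatives when there are at most two
attaching nodes, and so do not contain Theorem~\ref{comp_thm}.
Xu~\cite{X} has recently defined reduced invariants in all genera by a method that
bypasses the compactness theorem and does not prove~it.

Several devices in our argument are old.
Absorbing the term $(J\!-\!\I)f_y$ with the Calder\'on-Zygmund inequality is standard;
see~\cite{Si}.
The passage from $\C$ to its quotients is transference in the sense of de~Leeuw~\cite{dL}.
The compactness of normalized univalent functions goes back to Koebe and Montel.
We have not seen~\eqref{intro_e}, or its use for this problem, in the literature.

The results are stated in the next three subsections.
In Subsection~\ref{outline_subs}, we reduce Theorem~\ref{comp_thm} to two propositions,
which are proved in Subsections~\ref{flux_subs} and~\ref{ann_subs}.
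Section~\ref{diff_sec} applies the same propositions to the comparison formula.

\subsection{Standard vs.~Reduced Invariants}

Let $\GW_{g,k}^X$ and $\GW_{1,k}^{0;X}$ denote the standard and reduced invariants,
and let $\ev_l$ be the evaluation at the $l$th marked point.

\begin{thm}[{\cite[Theorem~1.1]{Z3}}]
\label{diff_thm}
Let $(X,\om)$ be a compact symplectic manifold of dimension~$2n$, let $A\!\in\!H_2(X;\Z)$ be nonzero,
and let $\psi\!=\!\ev_1^*\mu_1\cdots\ev_k^*\mu_k$ with $k\!\ge\!0$ and $\mu_l\!\in\!H^*(X;\Z)$.
Then
$$\GW_{1,k}^X(A;\psi)-\GW_{1,k}^{0;X}(A;\psi)=
\begin{cases}
0,&\hbox{if}~n\!=\!2;\\
\frac{1}{24}\big(2-\lr{c_1(TX),A}\big)\GW_{0,k}^X(A;\psi),&\hbox{if}~n\!=\!3.
\end{cases}$$
\end{thm}

This theorem and Corollary~\ref{vfc_crl} below are statements about virtual cycles.
As in~\cite{Z3}, they are derived within the framework of Fukaya-Ono~\cite{FuO} and
Li-Tian~\cite{LT} for the standard invariants.
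We do not reprove the foundations of that framework;
the features of it that we use are listed in Subsection~\ref{summ_subs}.
The argument of Section~\ref{comp_sec} is independent of them.

\subsection{Configuration Spaces}
\label{conf_subs}

We follow the notation of~\cite{Z3}.
Fix $p\!>\!2$, $k\!\ge\!0$, and a nonzero class $A\!\in\!H_2(X;\Z)$.
Let $\X_{1,k}(X,A)$ be the space of equivalence classes $[\Si,u]$ of stable $L^p_1$-maps
of degree~$A$ from nodal genus-one curves with $k$~marked points,
with the topology of \cite[Section~3]{LT}.
We need only the following properties of a convergent sequence $[\Si_r,u_r]\!\lra\![\Si,u]$.
\begin{itemize}
\item[(C1)] The curves $\Si_r$ are fibers of a holomorphic family of deformations of~$\Si$ and
approach the central fiber. Near each node of~$\Si$, the family has the form $ww'\!=\!v$.
\item[(C2)] The maps $u_r$ converge to~$u$ uniformly, and also in $L^p_1$ on compact sets
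away from the nodes.
\end{itemize}

Almost complex structures are smooth, and families of them are continuous in the $C^1$-topology.
A \textsf{perturbation}~$\nu$ of $\bpar_J$ is a continuous multisection,
smooth on each stratum, of the bundle over $\X_{1,k}(X,A)$ whose fiber at $[\Si,u]$
consists of the $u^*TX$-valued $(0,1)$-forms of class~$L^p$.
The solutions of $\bpar_Ju\!+\!\nu(u)\!=\!0$ form the space $\ov\M_{1,k}(X,A;J,\nu)$.
For continuous families $\un{J}\!=\!(J_t)$ and $\un\nu\!=\!(\nu_t)$ with $t\!\in\![0,1]$, let
$$\ov\M_{1,k}(X,A;\un{J},\un\nu)\subset[0,1]\times\X_{1,k}(X,A)$$
be the union of these spaces.
If every $J_t$ is tamed by~$\om$ and $\un\nu$ is sufficiently small, this union is compact.
This is the form of Gromov compactness on which the standard invariants are built,
and it is also the starting point in~\cite{Z3}.

A nodal genus-one curve $\Si$ consists of a \textsf{principal part}~$\Si_P$,
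which is a torus or a cycle of spheres, and of trees of spheres attached to it.
The \textsf{attaching node} of a sphere in such a tree is its node closest to~$\Si_P$.
Suppose $u_*[\Si_P]\!=\!0$.
Let $\Si_u^0$ be the largest connected subcurve made of $\Si_P$ and of spheres on which
$u$ has degree zero.
Let $\{\Si_i\!:i\!\in\!\chi(\Si,u)\}$ be the remaining components that meet~$\Si_u^0$.

\begin{dfn}[{\cite[Definition~1.2]{Z3}}]
\label{es_dfn}
A family $\un\nu$ is \textsf{effectively supported} if each $b\!=\![\Si,u]$ with
$u_*[\Si_P]\!=\!0$ has the following property.
In the total space of the family of domains over a neighborhood of~$b$, there is a neighborhood
$\W_b$ of~$\Si_u^0$ such that $\nu_t(\Si',u')$ vanishes on $\Si'\!\cap\!\W_b$
for all $t$ and all~$[\Si',u']$.
\end{dfn}

Suppose $\nu$ is effectively supported and $[\Si,u]$ is a solution with $u_*[\Si_P]\!=\!0$.
Then $u$ is $J$-holomorphic near~$\Si_u^0$.
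Since $J$ is tame, $u$ maps $\Si_u^0$ to a single point, which we denote by $\ev_P(\Si,u)$.
For $i\!\in\!\chi(\Si,u)$, let
$$\cD_i(\Si,u)\in T_{\ev_P(\Si,u)}X$$
be the derivative of $u|_{\Si_i}$ along a nonzero tangent vector at the attaching node.
It is well defined up to a nonzero complex factor.

\subsection{Main Results}

\begin{dfn}[{\cite[Definition~1.3]{Z3}}]
\label{main_dfn}
For an effectively supported $\nu$, the \textsf{main component} $\ov\M_{1,k}^0(X,A;J,\nu)$
is the set of $[\Si,u]\!\in\!\ov\M_{1,k}(X,A;J,\nu)$ for which either\\
${}\quad$ (a) $u_*[\Si_P]\!\neq\!0$, or\\
${}\quad$ (b) $u_*[\Si_P]\!=\!0$ and the vectors $\cD_i(\Si,u)$, $i\!\in\!\chi(\Si,u)$,
are linearly dependent over~$\C$.
\end{dfn}

\begin{thm}[{\cite[Theorem~1.4]{Z3}}]
\label{comp_thm}
Let $(X,\om)$ be a compact symplectic manifold, $A\!\in\!H_2(X;\Z)$ a nonzero class, and $k\!\ge\!0$.
Let $\un{J}$ be a continuous family of $\om$-tame almost complex structures and
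$\un\nu$ an effectively supported family of perturbations. Then
$$\ov\M_{1,k}^0(X,A;\un{J},\un\nu)\equiv
\bigcup_{t\in[0,1]}\{t\}\!\times\!\ov\M_{1,k}^0(X,A;J_t,\nu_t)$$
is closed in $\ov\M_{1,k}(X,A;\un{J},\un\nu)$.
In particular, it is compact if $\un\nu$ is sufficiently small.
\end{thm}

\begin{crl}[{\cite[Theorem~1.5, Corollary~1.6]{Z3}}]
\label{vfc_crl}
For a small generic effectively supported~$\nu$, the main component determines a rational
homology class of degree $d\!=\!2(\lr{c_1(TX),A}\!+\!k)$.
This virtual fundamental class of $\ov\M_{1,k}^0(X,A;J,0)$ is an invariant of $(X,\om)$.
\end{crl}

The corollary follows from the theorem by Zinger's dimension count, which we recall without change.
For a generic~$\nu$, the solutions with smooth domains form a stratum of dimension~$d$,
and the other strata of type~(a) have dimension at most $d\!-\!2$.
A stratum of solutions with $u_*[\Si_P]\!=\!0$ and $|\chi(\Si,u)|\!=\!m$ has at least $m$~nodes
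and an obstruction space of complex dimension~$n$.
Its dimension is thus at most $d\!+\!2(n\!-\!m)$.
The choice of a projective class of coefficients adds $2(m\!-\!1)$ parameters,
and the linear relation in~(b) imposes $2n$ conditions.
This again leaves at most~$d\!-\!2$.
By Theorem~\ref{comp_thm}, the top stratum has no other limit points,
and so it is a rational pseudocycle.
The theorem for the family $(t\nu)$ shows that the main component lies in any given neighborhood of
$\ov\M_{1,k}^0(X,A;J,0)$ once $\nu$ is scaled down.
The theorem and the same count for a generic path $(J_t,\nu_t)$ give a cobordism between
the pseudocycles at its ends.

\section{Proof of Theorem~\ref{comp_thm}}
\label{comp_sec}

\subsection{Notation: Flat Surfaces}

Let $\La\!\subset\!\C$ be a discrete subgroup which is either trivial or has
a shortest nonzero element of the form $\I\ell$ with $\ell\!>\!0$.
The quotient $\C/\La$ is a plane, a cylinder, or a torus, with coordinate $z\!=\!x\!+\!\I y$.
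A \textsf{flat surface} $S$ is a finite disjoint union of such quotients.
Integrals and norms on~$S$ are taken with respect to the Euclidean metric.
Let $\ov{S}$ be the compact Riemann surface obtained by adding a point~$\infty$ to each plane and
two points $x\!=\!\pm\infty$ to each cylinder.
We call the added points \textsf{punctures}.

Let $B\!\subset\!\C^n$ be an open ball centered at the origin.
We view an almost complex structure~$J$ on~$B$ as a matrix-valued function.
For a smooth map $f\!:\ov{S}\!\lra\!B$, put
$$\cE_Jf=f_x+J(f)f_y\!:S\lra\C^n.$$
This function vanishes exactly where $f$ is $J$-holomorphic.
The \textsf{flux} $\Phi(f)\!\in\!\C^n$ is the sum over the components of~$S$ of the quantities
$$\begin{cases}
0,&\hbox{for a torus};\\
\ell\big(f(+\infty)-f(-\infty)\big),&\hbox{for a cylinder};\\
2\pi\,df(e),&\hbox{for a plane},
\end{cases}$$
where $e$ is the tangent vector at~$\infty$ with $d(1/z)(e)\!=\!1$.
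The flux depends only on the germs of~$f$ at the punctures.
For a compact domain $U\!\subset\!S$ with smooth boundary, Stokes' theorem gives
\begin{equation}\label{stokes_e}
\int_U(f_x+\I f_y)=-\I\int_{\partial U}f\,dz.
\end{equation}
We fix a smooth function $\beta\!:\C\!\lra\![0,1]$ which equals $1$ on the disk of radius~$1$ and
vanishes outside the disk of radius~$2$.

\subsection{Reduction to Two Propositions}
\label{outline_subs}

The first proposition is the general form of~\eqref{intro_e}.
The second evaluates its two sides on a map that has been cut off near a node.

\begin{prp}
\label{flux_prp}
There exist $\ep_n,C_n\!>\!0$, depending only on~$n$, with the following property.
Suppose $J$ is a $K$-Lipschitz almost complex structure on~$B$ with $|J\!-\!\I|\!\le\!\ep_n$.
If $S$ is a flat surface and $f\!:\ov{S}\!\lra\!B$ is a smooth map which is
$J$-holomorphic near the punctures, then
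$$\bigg|\int_S\cE_Jf-\Phi(f)\bigg|\le C_nK\,\|\cE_Jf\|_{4/3}^2.$$
\end{prp}

\begin{prp}
\label{ann_prp}
Suppose $J_r\!\lra\!J$ in $C^1$ on~$B$, $J(0)\!=\!\I$, and
$\bA_r\!=\!\{s_r\!<\!|w|\!\le\!1\}$ with $s_r\!\lra\!0$. Suppose also that\\
${}\quad$ (i) $u_r\!:\bA_r\!\lra\!B$ are $J_r$-holomorphic maps which converge in $L^p_1$,
on compact subsets of the punctured disk, to a smooth map~$u$ on the disk with
$u(w)\!=\!wD\!+\!O(|w|^2)$;\\
${}\quad$ (ii) $z_r\!:\bA_r\!\lra\!\C\!-\!\{0\}$ are injective holomorphic functions with
winding number~$-1$ along the positively oriented circles $|w|\!=\!\textnormal{const}$.\\
Let $a_r$ be the coefficient of $1/w$ in the Laurent series of~$z_r$.
After passing to a subsequence, $a_r\!\neq\!0$ and there is a constant~$C$ with the following property.
For every $\de\!\in\!(0,1/4)$ and all $r\!\ge\!r(\de)$, the map $f_r\!=\!\beta(w/\de)u_r$ satisfies
$$\bigg|\int_{\bA_r}\!\cE_{J_r}f_r-2\pi a_rD\bigg|+\|\cE_{J_r}f_r\|_{4/3}^2\le C\de|a_r|.$$
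Here $\cE_{J_r}$, the integral, and the norm are computed in the coordinate~$z_r$.
\end{prp}

We now deduce Theorem~\ref{comp_thm}. Suppose $t_r\!\lra\!t$ and
$$[\Si_r,u_r]\in\ov\M_{1,k}^0(X,A;J_{t_r},\nu_{t_r}),\qquad
[\Si_r,u_r]\lra b=[\Si,u]\in\ov\M_{1,k}(X,A;J_t,\nu_t).$$
We write $J_r$ and $J$ for $J_{t_r}$ and~$J_t$.
We can assume that $u_*[\Si_P]\!=\!0$ and that the vectors $D_i\!=\!\cD_i(\Si,u)$,
$i\!\in\!\chi\!\equiv\!\chi(\Si,u)$, are all nonzero,
since otherwise $b$ lies in the main component by definition.
We must show that they are linearly dependent.

{\it Step 1: Cutting the domains.}
Identify a neighborhood of $\ev_P(b)$ with a ball~$B$ so that $\ev_P(b)\!=\!0$ and $J(0)\!=\!\I$.
If $B$ is small and $r$ is large, the structures~$J_r$ satisfy the assumptions of
Proposition~\ref{flux_prp} with a common constant~$K$.

For $i\!\in\!\chi$, let $w_i$ be the coordinate on~$\Si_i$ at its attaching node provided by~(C1).
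We rescale it so that the disk $\{|w_i|\!\le\!1\}$ contains no other node, lies in~$\W_b$,
and is mapped by~$u$ into~$B$.
We normalize $D_i$ so that $u\!=\!w_iD_i\!+\!O(|w_i|^2)$ on this disk.
By~(C1), the smooth locus of~$\Si_r$ contains disjoint annuli
$$\bA_{i,r}=\{s_r<|w_i|\le1\},\qquad\hbox{with}\quad s_r\lra0.$$
Topologically, $\Si_r$ is obtained from $\Si$ by smoothing some of the nodes.
The circles $|w_i|\!=\!1$ therefore cut $\Si_r$ into a piece~$N_r$ of genus one,
which contains the annuli, and pieces $T_{i,r}$ of genus zero.
Each $T_{i,r}$ is a closed disk~$\De_{i,r}$, possibly with trees of spheres attached.
The pieces~$N_r$ converge to the union of $\Si_u^0$ and the disks $\{|w_i|\!\le\!1\}$.
By~(C2) and Definition~\ref{es_dfn}, for large~$r$ the map $u_r|_{N_r}$ is $J_r$-holomorphic and
takes values in~$B$.
Since $D_i\!\neq\!0$, it is not constant on any of the annuli.

{\it Step 2: A flat surface with zero flux.}
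We choose some irreducible components of~$\Si_r$ and identify the union of their normalizations
with~$\ov{S}_r$, for a flat surface~$S_r$, so that
\begin{itemize}
\item[(F1)] the punctures lie in $N_r$, outside of the annuli;
\item[(F2)] $\Phi(u_r)=0$;
\item[(F3)] $S_r$ contains at least one of the annuli.
\end{itemize}

Suppose $[\Si_r,u_r]$ satisfies condition~(a) of Definition~\ref{main_dfn}.
We choose the principal part~$\Si_{r;P}$.
If it is a torus, we write it as $\C/\La$ and rotate $\La$ into the required position.
If it is a cycle of spheres, we write each sphere, minus its two nodes in the cycle,
as $\C/2\pi\I\Z$, with the end $+\infty$ of each joined to the end $-\infty$ of the next.
The nodes of the cycle do not separate~$\Si_r$, while all nodes in $T_{i,r}$ do; this gives~(F1).
The flux is a telescoping sum, which gives~(F2).
The connected curve $\Si_{r;P}$ is not contained in any $T_{i,r}$, because it has genus one.
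It is not contained in~$N_r$, because $u_r$ has nonzero degree on it and $B$ is contractible.
It therefore meets one of the circles $|w_i|\!=\!1$ and so contains~$\bA_{i,r}$; this gives~(F3).

Suppose $[\Si_r,u_r]$ satisfies condition~(b).
There are then tangent vectors~$e_h$, not all zero, at the attaching nodes of the spheres
$\Si_{r,h}$, $h\!\in\!\chi(\Si_r,u_r)$, such that
$$\sum_h du_r(e_h)=0.$$
We choose the spheres with $e_h\!\neq\!0$.
On each we take a coordinate~$z$ with its pole at the attaching node and with $d(1/z)(e_h)\!=\!1$.
The relation above is then~(F2).
The map $u_r$ is constant on~$\Si_{u_r}^0$, and so this subcurve meets none of the annuli.
Being connected and of genus one, it lies in~$N_r$; this gives~(F1).
Each chosen sphere thus meets~$N_r$.
It is not contained in~$N_r$, because $u_r$ has nonzero degree on it; this gives~(F3).

{\it Step 3: The linear relation.}
Each annulus is either contained in~$S_r$ or disjoint from it.
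After passing to a subsequence, the nonempty set
$$I=\{i\!\in\!\chi\!:\bA_{i,r}\!\subset\!S_r\}$$
is independent of~$r$.
For $i\!\in\!I$, the open disk $\De_{i,r}\!\cup\!\bA_{i,r}$ contains no puncture by~(F1).
It is thus embedded in a component $\C/\La$ of~$S_r$ and lifts to~$\C$.
This gives an injective holomorphic function $z_{i,r}$ on the disk with $dz_{i,r}\!=\!dz$.
We add a constant so that $z_{i,r}$ vanishes at an interior point of~$\De_{i,r}$.
The boundary orientation of $\De_{i,r}$ is clockwise in the coordinate~$w_i$.
By the argument principle, $z_{i,r}|_{\bA_{i,r}}$ satisfies assumption~(ii) of
Proposition~\ref{ann_prp}.
We pass to a subsequence for which the conclusion of that proposition holds for every $i\!\in\!I$,
with coefficients $a_{i,r}\!\neq\!0$.

For $\de\!\in\!(0,1/4)$ and large~$r$, define a smooth map $f_r\!:\ov{S}_r\!\lra\!B$ by
\begin{equation}\label{cutoff_e}
f_r=\begin{cases}
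0,&\hbox{on}~\De_{i,r},~i\!\in\!I;\\
\beta(w_i/\de)u_r,&\hbox{on}~\bA_{i,r},~i\!\in\!I;\\
u_r,&\hbox{elsewhere}.
\end{cases}
\end{equation}
It is $J_r$-holomorphic outside of the annuli, and $\Phi(f_r)\!=\!0$ by (F1) and~(F2).
Propositions~\ref{flux_prp} and~\ref{ann_prp} thus give
\begin{equation}\label{rel_e}
\bigg|\sum_{i\in I}a_{i,r}D_i\bigg|\le C\de\sum_{i\in I}|a_{i,r}|
\qquad\forall\,r\ge r(\de),
\end{equation}
with $C$ independent of $\de$ and~$r$.
If the vectors $D_i$ were linearly independent, the left side would be at least
$c\sum|a_{i,r}|$ for some fixed $c\!>\!0$.
Since $\sum|a_{i,r}|\!>\!0$, this contradicts~\eqref{rel_e} for $\de\!<\!c/C$.
Theorem~\ref{comp_thm} is now reduced to the two propositions.

\subsection{Proof of Proposition~\ref{flux_prp}}
\label{flux_subs}

Let $q\!=\!4/3$. We use two classical estimates, with a constant $c$ that depends only on~$n$.
The Calder\'on-Zygmund inequality \cite[Chapter~III, \S1.3]{St} states that
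\begin{equation}\label{cz_e}
\|dg\|_q\le c\,\|g_x+\I g_y\|_q
\end{equation}
for every compactly supported smooth map $g\!:\C\!\lra\!\C^n$.
The Sobolev-Poincar\'e inequality \cite[Chapter~7]{GT} states that
\begin{equation}\label{sp_e}
\|g-g_\Pi\|_{L^4(\Pi)}\le c\,\|dg\|_{L^q(\Pi)}
\end{equation}
for every smooth map $g$ from the unit square $\Pi$ to~$\C^n$, where $g_\Pi$ is the mean of~$g$.
The two sides of~\eqref{sp_e} scale in the same way.
After enlarging~$c$, it therefore holds on every rectangle whose sides are within a factor of~$2$
of each other.

Since $q\!\le\!2$, any function $h$ and disjoint sets $U_j$ satisfy
\begin{equation}\label{sum_e}
\sum_j\|h\|_{L^q(U_j)}^2\le\|h\|_{L^q(\bigcup U_j)}^2.
\end{equation}
We can thus assume that $S\!=\!\C/\La$ is connected.
As $f$ is smooth on~$\ov{S}$, its derivative decays exponentially on a cylinder.
On a plane, $f\!-\!f(\infty)\!=\!O(|z|^{-1})$ and $df\!=\!O(|z|^{-2})$.
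In all cases $\|df\|_q$ is finite.
The proposition follows from \eqref{step1_e} and~\eqref{step2_e} below, with $C_n\!=\!4c^3$.

{\it Step 1.} We show that, with $\ep_n\!=\!1/(2c)$,
\begin{equation}\label{step1_e}
\|df\|_q\le2c\,\|\cE_Jf\|_q.
\end{equation}
Let $\rho$ be the rank of~$\La$.
Let $g$ be the lift of~$f$ to~$\C$ if $\rho\!\ge\!1$, and $g\!=\!f\!-\!f(\infty)$ if $\rho\!=\!0$.
For $R\!\ge\!1$, define a function on~$S$ by
$$m_R(z)=R^{-\rho}\sum_{\lambda\in\La}\beta\big((z\!+\!\lambda)/R\big)^q.$$
These are Riemann sums.
For the given~$\La$, they are uniformly bounded and converge pointwise to a positive constant
as $R\!\lra\!\infty$.
The derivative of $\beta(z/R)$ has $L^q$-norm $O(R^{1/2})$.
Applying \eqref{cz_e} to $\beta(z/R)g$ and dividing by~$R^{\rho/q}$, we obtain
$$\bigg(\int_Sm_R|df|^q\bigg)^{1/q}\le c\bigg(\int_Sm_R|f_x+\I f_y|^q\bigg)^{1/q}
+CR^{\frac12-\frac{3\rho}{4}}\sup_{|z|\ge R}|g|.$$
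The last term tends to zero, because $g$ is bounded if $\rho\!\ge\!1$ and is $O(|z|^{-1})$
if $\rho\!=\!0$.
By dominated convergence,
$$\|df\|_q\le c\,\|f_x+\I f_y\|_q\le c\,\|\cE_Jf\|_q+c\,\ep_n\|df\|_q.$$
This gives~\eqref{step1_e}.

{\it Step 2.} We show that
\begin{equation}\label{step2_e}
\bigg|\int_S\cE_Jf-\Phi(f)\bigg|\le cK\|df\|_q^2.
\end{equation}
Suppose first that $S$ is a cylinder or a torus.
Then $\int_Sf_x\!=\!\Phi(f)$, and it remains to bound $\int_SJ(f)f_y$.
A cylinder has the fundamental domain $\R\!\times\![0,\ell]$.
For a torus, $\La$ has a basis $\I\ell,\,T\!+\!\I T'$ with $T\!>\!0$ and $|T'|\!\le\!\ell/2$,
and $[0,T]\!\times\![0,\ell]$ is a fundamental domain.
Since $\I\ell$ is a shortest vector, $T\!\ge\!\ell/2$.
In either case the domain can be divided into rectangles $\Pi$ of height~$\ell$
and of width between $\ell/2$ and~$\ell$.
The mean $f_\Pi$ lies in~$B$, and $\int_\Pi f_y\!=\!0$ by periodicity.
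By H\"older's inequality and~\eqref{sp_e},
$$\bigg|\int_\Pi J(f)f_y\bigg|=\bigg|\int_\Pi\big(J(f)-J(f_\Pi)\big)f_y\bigg|
\le K\|f-f_\Pi\|_{L^4(\Pi)}\|df\|_{L^q(\Pi)}\le cK\|df\|_{L^q(\Pi)}^2.$$
Summing over the rectangles and using~\eqref{sum_e}, we obtain~\eqref{step2_e}.

Suppose next that $S\!=\!\C$.
Let $J_\infty\!=\!J(f(\infty))$.
Since $f$ is $J$-holomorphic near~$\infty$,
$$f(z)=f(\infty)+z^{-1}df(e)+O(|z|^{-2}),$$
where complex scalars act through~$J_\infty$.
By~\eqref{stokes_e} for this complex structure,
$$\lim_{R\lra\infty}\int_{|z|\le R}(f_x+J_\infty f_y)=2\pi\,df(e)=\Phi(f).$$
The left side of~\eqref{step2_e} is thus at most
$$\int_{\C}\big|J(f)-J_\infty\big|\,|f_y|\le K\|f-f(\infty)\|_4\,\|df\|_q.$$
The means of $f$ over the squares $[-R,R]^2$ converge to~$f(\infty)$.
By \eqref{sp_e} and Fatou's lemma, $\|f\!-\!f(\infty)\|_4\!\le\!c\|df\|_q$.
This gives~\eqref{step2_e} and completes the proof.

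\subsection{Proof of Proposition~\ref{ann_prp}}
\label{ann_subs}

We first show that, along a subsequence, $a_r\!\neq\!0$ and
\begin{equation}\label{coord_e}
z_r/a_r\lra 1/w+h(w)
\end{equation}
locally uniformly on $\{0\!<\!|w|\!<\!1\}$, with $h$ holomorphic on the unit disk.

The functions $\ze_r\!=\!z_r/z_r(1/2)$ omit the values $0$ and~$1$ away from $w\!=\!1/2$.
By Montel's theorem, a subsequence converges there, either to a holomorphic function or to~$\infty$.
The maximum principle for $1/\ze_r$ on a small disk around~$1/2$ excludes the second case.
The maximum principle also extends the convergence across~$1/2$.
The limit~$\ze$ satisfies $\ze(1/2)\!=\!1$, and so it has no zeros by Hurwitz's theorem.
It therefore has winding number~$-1$.
In particular, it is not constant, and so it is injective, again by Hurwitz's theorem.
An injective function has no essential singularity.
The order of~$\ze$ at~$0$ is then its winding number, and so $\ze$ has a simple pole.
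The numbers $a_r/z_r(1/2)$ converge to its residue, which gives~\eqref{coord_e}.

The function $\cE_{J_r}f_r$ is supported in $U\!=\!\{\de\!\le\!|w|\!\le\!2\de\}$.
On~$U$, the limit map $f\!=\!\beta(w/\de)u$ satisfies $|f|\!\le\!C\de$ and $|df|\!\le\!C$
in the coordinate~$w$, and the derivative of $1/w\!+\!h$ is at most $C\de^{-2}$.
Here and below, $C$ is independent of $\de$ and~$r$.
By~(i) and~\eqref{coord_e}, for all $r\!\ge\!r(\de)$
$$\sup_U\big|J_r(f_r)-\I\big|\le C\de,\qquad
\|df_r\|_{L^2(U)}\le C\de,\qquad
\textnormal{Area}\,z_r(U)\le C\de^{-2}|a_r|^2.$$
The $L^2$-norm of $df_r$ is the same in the coordinates $w$ and~$z_r$.
H\"older's inequality in the coordinate~$z_r$ thus gives
$$\|df_r\|_{L^{4/3}(U)}^2\le C\de|a_r|\qquad\hbox{and}\qquad\|df_r\|_{L^1(U)}\le C|a_r|.$$
The first estimate bounds $\|\cE_{J_r}f_r\|_{4/3}^2$ as required.
By the second, replacing $J_r(f_r)$ with~$\I$ changes $\int\cE_{J_r}f_r$ by at most $C\de|a_r|$.
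By~\eqref{stokes_e}, the resulting integral is $\I\oint_{|w|=\de}u_r\,dz_r$.
Finally,
$$\lim_{r\lra\infty}\frac{\I}{a_r}\oint_{|w|=\de}\!u_r\,dz_r
=\I\oint_{|w|=\de}\!\big(wD+O(|w|^2)\big)\big(\!-w^{-2}+h'(w)\big)dw=2\pi D+O(\de).$$
This proves Proposition~\ref{ann_prp}, and with it Theorem~\ref{comp_thm}.

\section{Proof of Theorem~\ref{diff_thm}}
\label{diff_sec}

\subsection{Summary}
\label{summ_subs}

We can assume that $\psi$ has degree $2(\lr{c_1(TX),A}\!+\!k)$,
since otherwise both sides of the formula vanish.
After multiplying $\mu_l$ by a positive integer, we can represent its Poincar\'e dual by
a generic smooth map~$h_l$ from a closed oriented manifold.
A \textsf{constrained map} is a stable map~$b$ together with a point of $h_l^{-1}(\ev_l(b))$
for each~$l$.
We take the following facts from the construction of the standard invariants.
\begin{itemize}
\item[(V1)] Multisections can be extended from closed subsets and made generic stratum by stratum.
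The standard invariants are the weighted counts of constrained solutions for any small
perturbation that is transverse on every stratum; see \cite{FuO,LT}.
\item[(V2)] Let $b$ be a constrained solution of $\bpar_Ju\!+\!\nu(u)\!=\!0$ with one node.
Let $O$ be a finite-dimensional complex space of $(0,1)$-forms, supported away from the node
and transported to nearby maps, which spans the cokernel of the linearized problem within
the stratum.
Then the constrained solutions of $\bpar_Ju\!+\!\nu(u)\!\in\!O$ near~$b$ are parametrized by
the pairs $(b',v)$, where $b'$ is such a solution with a node and $v$ is a small smoothing parameter
for the node.
The parametrization is an orientation-preserving homeomorphism.
This is unobstructed gluing; see \cite[Sections~12-16]{FuO} and \cite[Section~3]{LT}.
\item[(V3)] The genus-zero invariants satisfy the fundamental class, divisor, and dilaton relations.
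The Hodge line bundle~$\E$ has degree $1/24$ on $\ov\cM_{1,1}$, and $c_1(\E)^2\!=\!0$
on~$\ov\cM_{1,2}$; see \cite[Chapters~25,26]{H}.
\end{itemize}
As in~\cite{Z3}, perturbations are taken to be regular enough in the directions normal to the strata
for the implicit function theorem in~(V2) to apply.
Local statements refer to one branch of a multisection in an orbifold chart.
By definition, $\GW_{1,k}^{0;X}(A;\psi)$ counts the constrained solutions in the main component
for a small generic effectively supported perturbation~$\nu_{\es}$.

We choose $\nu_{\es}$ so that the remaining constrained solutions form a simple compact set~$Z$,
and then show that $Z$ contributes an Euler number to the standard invariant.
This plan, the kind of perturbation used, and the final computation follow \cite[Section~3]{Z3};
the obstruction bundle is as in~\cite{P2}.
What is new is that Lemma~\ref{force_lmm} replaces the obstructed gluing along the strata of~$Z$.

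\subsection{Analytic Setup}

Suppose $u_*[\Si_P]\!=\!0$.
Let $m\!=\!|\chi(\Si,u)|$, and let $j$ be the number of marked points on~$\Si_u^0$.
The closure of $\Si\!-\!\Si_u^0$ carries $m$ genus-zero maps,
each with an extra marked point at its attaching node.
We call them the \textsf{tails} of $[\Si,u]$.

We choose $\nu_{\es}$ so that its value at such a map depends only on the tails.
It is constructed on the spaces of tails by decreasing induction on $m\!+\!j$.
If the component of some tail containing the extra point has degree zero,
then this component joins~$\Si_u^0$, and $m\!+\!j$ increases by stability.
On this closed subset, $\nu_{\es}$ is given by the earlier steps.
We extend it, keeping it effectively supported, and make it generic on the complement.
At the end we extend it generically to $\X_{1,k}(X,A)$.
The support condition does not prevent transversality of the equation on the tails,
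since forms supported away from the nodes are dense in~$L^p$.
It does not prevent transversality of the derivatives~$\cD_i$ either, since the linearized equation
has local solutions with any prescribed value and complex derivative at a point.

The constrained $m$-tuples of tails that solve the equation and agree at the extra points
form a space of complex dimension at most
$$\lr{c_1(TX),A}+m(n\!-\!2)+(k\!-\!j)-n(m\!-\!1)-\big(\lr{c_1(TX),A}\!+\!k\big)=n-2m-j.$$
For $n\!\le\!3$, this forces $m\!=\!1$ and $j\!\le\!n\!-\!2$.
The vanishing of the single derivative~$\cD$ has complex codimension~$n$, and so it does not occur.
The constrained solutions for~$\nu_{\es}$ thus consist of the finitely many transverse solutions
with smooth domains, counted by $\GW_{1,k}^{0;X}(A;\psi)$, and of a compact set
\begin{equation}\label{Z_e}
Z=\big(\ov\cM_{1,1}\!\times\!Y\big)\cup\big(\ov\cM_{1,2}\!\times\!Y'\big).
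\end{equation}
Here $Y$ is the space of constrained genus-zero solutions with an extra, unconstrained,
marked point; it has complex dimension $n\!-\!2$.
The set $Y'$ of tails with $j\!=\!1$ is finite, and is empty if $n\!=\!2$.
In the top strata of~$Z$, which have complex dimension $n\!-\!1$,
the domain is a smooth torus with one sphere attached.

Let $L\!\lra\!Z$ be the bundle of tangent lines to the tail at its attaching node.
The tails are $J$-holomorphic on disks of locally uniform size around this point.
By elliptic regularity, $\cD$ is thus a continuous injective homomorphism
$L\!\lra\!\ev_P^*TX$. Let $\cN$ be its cokernel.

\begin{prp}
\label{euler_prp}
If $n\!=\!2,3$, then
$\GW_{1,k}^X(A;\psi)-\GW_{1,k}^{0;X}(A;\psi)=\big\langle e(\E^*\!\otimes\!\cN),[Z]\big\rangle$.
\end{prp}

\subsection{Proof of Proposition~\ref{euler_prp}}

Fix $b\!=\![\Si,u]\!\in\!Z$ and use the coordinates of Step~1 in Subsection~\ref{outline_subs}.
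For a $\C^n$-valued one-form $\theta$ supported away from the nodes on
the principal part of a nearby curve, define
$$\bar\theta\in\E^*\!\otimes\!\C^n\qquad\hbox{by}\qquad
\bar\theta(\eta)=\frac{1}{2\pi\I}\int\theta\wedge\eta.$$

\begin{lmm}
\label{force_lmm}
Suppose $[\Si_r,u_r]\!\lra\!b$ and $\bpar_Ju_r\!+\!\nu_{\es}(u_r)\!+\!\theta_r\!=\!0$.
Suppose the forms $\theta_r$ are smooth and supported in a fixed compact subset of~$\Si_P$
that contains no node of~$\Si$, and $\tau_r\!\equiv\!\|\theta_r\|_{C^0}\!\lra\!0$.
Along a subsequence, there exist $a_r\!\in\!\C$ and $\eta_r\!\in\!\E_{\Si_r}$,
with $\eta_r$ converging to a nonzero element of~$\E_{\Si}$, such that
$$\bar\theta_r(\eta_r)=a_r\cD(b)+o\big(|a_r|\!+\!\tau_r\big).$$
If the annulus at the attaching node of the tail lies on~$\Si_{r;P}$,
then $a_r$ is the coefficient of $1/w$ in a primitive of~$\eta_r$ on it.
Otherwise, $a_r\!=\!0$.
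\end{lmm}

{\it Proof:} We give $\Si_{r;P}$ the flat structure used in case~(a) of Step~2 in
Subsection~\ref{outline_subs}.
Properties (F1) and~(F2) hold regardless of the degree of~$u_r$ on~$\Si_{r;P}$.
After rescaling by positive numbers and passing to a subsequence,
the forms $\eta_r\!=\!dz$ converge to a nonzero limit.
Define $f_r$ by~\eqref{cutoff_e}.
The only change from Step~3 is that $\cE_Jf_r$ has the additional term $-2\theta_r(\partial_x)$.
The square of its $L^{4/3}$-norm is~$O(\tau_r^2)$.
Since $J(u_r)\!\lra\!\I$ on its support, its integral is $-2\pi\bar\theta_r(\eta_r)\!+\!o(\tau_r)$.
Propositions~\ref{flux_prp} and~\ref{ann_prp} thus give
$$\big|\bar\theta_r(\eta_r)-a_r\cD(b)\big|\le C\de|a_r|+o(\tau_r)\qquad\forall\,r\ge r(\de).$$
Since $\de$ is arbitrary, the lemma follows.

Choose a generic multisection $\sigma$ of $\E^*\!\otimes\!\cN$ over~$Z$.
It has finitely many zeros; they are transverse and lie in the top strata.
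Near any point of~$Z$, let $O$ be the space of forms $\phi\,d\bar{z}\!\otimes\!\xi$,
where $\xi\!\in\!\C^n$ and $\phi\!\ge\!0$ is a fixed bump function on~$\Si_P$
supported away from the nodes.
The map $\theta\!\mapsto\!\bar\theta$ identifies $O$ with $\E^*\!\otimes\!\ev_P^*TX$.
In a top stratum, this is the cokernel of the linearized problem.
A partition of unity gives a perturbation~$\nu$, supported near~$Z$ and built from such forms,
for which $\bar\nu|_Z$ projects to~$\sigma$.
We can arrange that $\nu$ takes values in a single space~$O$ near each zero of~$\sigma$.

We count the constrained solutions for $\nu_{\es}\!+\!t\nu$ with $t\!>\!0$ small.
The transverse solutions with smooth domains persist and contribute $\GW_{1,k}^{0;X}(A;\psi)$.
All other solutions approach~$Z$ as $t\!\lra\!0$.
Suppose a sequence of them converges to $b\!\in\!Z$, and apply Lemma~\ref{force_lmm} with
$\theta_r\!=\!t_r\nu(u_r)$.
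Since $\cD(b)\!\neq\!0$, we get $a_r\!=\!O(t_r)$.
Dividing by~$t_r$, we find that $\bar\nu(b)$ takes values in $\C\cD(b)$, i.e.~$\sigma(b)\!=\!0$.

Let $b$ be a zero of~$\sigma$.
We apply~(V2) to the equation $\bpar_Ju\!+\!\nu_{\es}(u)\!+\!\theta\!=\!0$ with $\theta\!\in\!O$.
By Lemma~\ref{force_lmm} with $a_r\!=\!0$, its nodal solutions near~$b$ have $\theta\!=\!0$
and thus lie in~$Z$.
All of its solutions near~$b$ are therefore parametrized by $U\!\times\!\{|v|\!\le\!\ep\}$,
where $U$ is a small closed ball around~$b$ in~$Z$.
We smooth the node by $zw\!=\!v$, with $z$ a flat coordinate on the torus,
and trivialize~$\E$ by~$dz$.
The flat coordinate on the annulus is then $v/w$.
By Lemma~\ref{force_lmm},
$$\bar\theta(b',v)=v\,\cD(b')+o(|v|)\qquad\hbox{as}\quad v\lra0,$$
uniformly in $b'\!\in\!U$.

The solutions for $\nu_{\es}\!+\!t\nu$ near~$b$ are the zeros of $\bar\theta\!-\!t\bar\nu$.
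This map differs from
\begin{equation}\label{affine_e}
(b',v)\longmapsto v\,\cD(b')-t\bar\nu(b')
\end{equation}
by at most $\kappa(\ep)(|v|\!+\!t)$, where $\kappa(\ep)\!\lra\!0$ as $\ep\!\lra\!0$.
For $b'\!\in\!\partial U$, the vectors $\cD(b')$ and $\bar\nu(b')$ are linearly independent.
If $t/\ep$ is small, the norm of~\eqref{affine_e} is thus at least a fixed positive multiple of
$|v|\!+\!t$ on the whole boundary of $U\!\times\!\{|v|\!\le\!\ep\}$.
For small $\ep$ and much smaller~$t$, the two maps therefore have the same degree.
The degree of~\eqref{affine_e} is the sign of~$b$ as a zero of~$\sigma$.
A further small perturbation achieves transversality without changing these degrees.
Summing over the zeros of~$\sigma$, with their weights, proves the proposition.

\subsection{Computing the Euler Number}

Suppose $n\!=\!2$.
Then $Z\!=\!\ov\cM_{1,1}\!\times\!Y$ with $Y$ finite, and the Euler number is $-1/24$ times
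the weighted cardinality of~$Y$.
This cardinality is a genus-zero invariant of nonzero degree with an unconstrained marked point.
It vanishes by the fundamental class relation.

Suppose $n\!=\!3$.
On each copy of $\ov\cM_{1,2}$ in~\eqref{Z_e}, the bundle $\cN$ is trivial and
the Euler class is $c_1(\E)^2\!=\!0$.
On $\ov\cM_{1,1}\!\times\!Y$, the bundle $\cN$ is pulled back from~$Y$. Thus,
$$\big\langle e(\E^*\!\otimes\!\cN),[Z]\big\rangle=-\frac{1}{24}\big\langle c_1(\cN),[Y]\big\rangle
=-\frac{1}{24}\big\langle\ev_P^*c_1(TX)+c_1(L^*),[Y]\big\rangle.$$
On~$Y$, the map $\ev_P$ is the evaluation at the extra marked point,
and $L$ is the tangent line at that point after the other $k$ marked points are forgotten.
By the divisor and dilaton relations, the two terms in the last bracket contribute
$$\lr{c_1(TX),A}\,\GW_{0,k}^X(A;\psi)\qquad\hbox{and}\qquad-2\,\GW_{0,k}^X(A;\psi),$$
respectively. Theorem~\ref{diff_thm} now follows from Proposition~\ref{euler_prp}.

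\end{document}
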